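\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

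\begin{document}
\title{\bf The inverse problem for the non-local Dirichlet-to-Neumann operator of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which L\'evy processes the non-local Dirichlet-to-Neumann operator of a bounded open set determines the motion inside the set. For isotropic processes we give a necessary and sufficient condition. All local and short range perturbations are determined if and only if the generator maps no non-zero test function $w$ to a function supported in the convex hull of the support of $w$. The proof does not need antilocality or Runge approximation. It also gives uniqueness for every symmetric process with bounded jumps that are not confined to a line. For isotropic bounded jumps, measurements in an arbitrarily thin tube suffice.
\end{abstract}

\section{Introduction}

Let $X$ be a symmetric pure jump L\'evy process in $\R^d$, $d\ge2$, with L\'evy measure $\nu\neq0$ and generator $-\cL$, and let $D$ be a bounded open set. Suppose for the moment that $\nu$ has a density $j$. If $\cL u=0$ in $D$ and $u=\phi$ outside $D$, put
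\begin{equation}\label{e:N-intro}
N\phi(x)=\int_D(u(x)-u(y))\,j(x-y)\,dy,\qquad x\in\overline D^c .
\end{equation}
The integral is the non-local normal derivative of \cite{DRV17}. Vondra\v cek \cite{Von21} studied this Dirichlet-to-Neumann operator, divided by $\mu(x)=\int_Dj(x-y)\,dy$, for isotropic unimodal processes. He identified it, up to sign, with the generator of the trace on $\overline D^c$ of the Markov process attached to the Neumann problem; see also \cite{BGPR20,Fog}. The trace process jumps from $x$ to $z$ with density
$$
p(x,z)=\frac1{\mu(x)}\iint_{D\times D}j(x-y)\,G_D(y,w)\,j(w-z)\,dy\,dw,
$$
where $G_D$ is the Green function. Now change the motion inside $D$, by killing the particle, adding a diffusion or a drift, or altering its short jumps. Can an observer who sees only the trace process tell what has been changed?

This is the Calder\'on problem for $X$. For the fractional Laplacian and an unknown potential it was solved by Ghosh, Salo and Uhlmann \cite{GSU20}. Later work treats local, non-local and finite range perturbations \cite{CMRU22,BGU21,Cov22}, other stable operators \cite{CGR22,Lin26}, and bounded measurable conductivities \cite{UZ26}. Interior uniqueness in this theory comes from antilocality of the operator, or from its dual form, the Runge property that solutions are dense in $L^2(D)$. General L\'evy generators are often not antilocal, cf.~\cite{BS26}. The Runge property fails on large sets for all processes with bounded jumps, and for some of the processes in \cite{Von21}. Coefficient identification for bounded jumps has been studied by optimal control \cite{DG13} and from time dependent data \cite{ZD18}. We are not aware of an earlier criterion which decides for which processes the stationary problem has a unique solution.

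The main goal of this paper is to give such a criterion. Call $w\in C_c^\infty(\R^d)$ \emph{non-radiating} if $w\neq0$ and
\begin{equation}\label{e:nonrad}
\supp\cL w\subset\conv\supp w .
\end{equation}
Theorem \ref{t:main} shows that, for every rotation invariant $\nu$, the following alternative holds.
\emph{
\begin{itemize}
\item[(1)] If there is no non-radiating function, then for every $D$ the operator $N$ determines all local perturbations, and all perturbations of sufficiently short range.
\item[(2)] If there is a non-radiating function, then for some $D$ there are infinitely many local perturbations with the same $N$.
\end{itemize}}
\noindent
No regularity or scaling is assumed of $\nu$, and the unknown is a coercive bilinear form with an unknown domain. For example, in case (1) the operator $N$ determines the bounded measurable coefficients of
$$
-\operatorname{div}(a\nabla u)+b\cdot\nabla u+qu+\cL u
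$$
exactly, with $a$ a symmetric matrix and no change of variables allowed. Without jumps this is false, because of invariance under diffeomorphisms, and according to the recent preprint \cite{OAI26} even for scalar $a$ in $\R^3$. Case (2) occurs only if $\nu$ has some but not all exponential moments and the characteristic exponent is meromorphic. For subordinate Brownian motions given by complete Bernstein functions the criterion becomes a M\"untz condition, and the counterexamples can be taken to be Markov processes (Theorem \ref{t:sbm}).

A second goal is to go beyond isotropic processes and beyond complete data. The conclusion of (1) holds for every symmetric $\nu$ which is not carried by a line and has either no exponential moment or all of them (Theorem \ref{t:general}). If $\nu$ is rotation invariant and the longest jump has length $\delta$, then $N$ determines every perturbation of range $\delta/2$. For connected $D$, local perturbations are already determined by the restriction of $N$ to one arbitrarily thin tube leading out of $D$ (Theorem \ref{t:tube}).

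We recover the Green operator layer by layer. Suppose that two Green operators agree on a set $U$. The difference of the two harmonic extensions from $U$ of a function with small support then solves a \emph{known} convolution equation, except in one small ball where the unknown part acts. In dimension at least two a support theorem lets us go around that ball, and so $U$ can be enlarged. Layer stripping is familiar from resistor networks \cite{CM91}. The support theorems we use are those of Titchmarsh and Lions, and of John and Volchkov. The simple case in which the Runge property does hold is handled by a known Paley--Wiener argument, see \cite{CGR22} and the references there to Isakov and to R\"uland and Salo.

Two limitations should be mentioned. All forms are assumed coercive. Also, (2) does not exclude uniqueness in a smaller class of perturbations, such as potentials, and we leave that question open.

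The paper is arranged as follows. Section \ref{s:prelim} introduces the unknown operators, and Section \ref{s:nonrad} studies non-radiating functions. Section \ref{s:layer} contains the layer stripping step, which leads to the criterion in Section \ref{s:main}. Sections \ref{s:bounded} and \ref{s:sbm} treat bounded jumps and subordinate Brownian motions. The appendix contains a proof of the John--Volchkov theorem in the form we need.

\section{Preliminaries on interior operators}\label{s:prelim}

In this section we describe the admissible changes of the motion and define $N$ for them. Throughout, $d\ge2$, $\nu\ne0$ is a symmetric L\'evy measure, and $D$ is a non-empty bounded open set with $|\partial D|=0$. Functions are real valued and $\ip\cdot\cdot$ is the inner product of $L^2(\R^d)$. Functions on $D$ are extended by zero, and supports are taken in $\R^d$. We write $B_r=B(0,r)$. Let
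\begin{gather*}
\Phi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy),\qquad J_ru(x)=\int_{|y|>r}u(x+y)\,\nu(dy),\\
\cE(u,v)=\frac12\iint(u(x+y)-u(x))(v(x+y)-v(x))\,\nu(dy)\,dx .
\end{gather*}
For $r>0$ the operator $J_r$ is bounded and symmetric on $L^2(\R^d)$. For $u\in L^2(\R^d)$ the distribution $\cL u$ is defined by $\widehat{\cL u}=\Phi\widehat u$. Splitting $\nu$ at $|y|=r$ gives
\begin{equation}\label{e:far}
\cL u=-J_ru\qquad\text{outside }\ \supp u+\overline B_r .
\end{equation}
In particular $\cL u=-\nu*u$ outside $\supp u$.

\begin{definition}\label{d:int}
An \emph{interior operator of range $r>0$} is a bounded coercive bilinear form $\cA$, not necessarily symmetric, on a Hilbert space $\cF$ continuously embedded in $L^2(D)$, with the following properties.
\begin{itemize}
\item[(A1)] $\cA(u,v)=-\ip{J_ru}{v}$ whenever $u,v\in\cF$ and $\dist(\supp u,\supp v)>r$.
\item[(A2)] For every open $O\subset D$, the elements of $\cF$ with compact support in $O$ are dense in $L^2(O)$. For every $\epsilon>0$, the elements whose support has diameter less than $\epsilon$ span a dense subspace of $\cF$.
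\item[(A3)] If $u_1,u_2\in L^2(D)$, $u_1+u_2\in\cF$, $\supp u_1\subset D$ and $\dist(\supp u_1,\supp u_2)>r$, then $u_1\in\cF$.
\end{itemize}
The operator is \emph{local} if it has range $r$ for every $r>0$. Two interior operators \emph{coincide} if they have the same domain and the same form.
\end{definition}

Condition (A1) says that the jumps longer than $r$ are those of $X$. For $r\ge\diam D$, (A1) and (A3) impose nothing. The transposed form of an interior operator is an interior operator of the same range.

Conditions (A2) and (A3) hold if $\cF$ contains $C_c^\infty(D)$ and is stable under multiplication by $C_c^\infty(\R^d)$. One such space is the closure $\cF_D$ of $C_c^\infty(D)$ in the norm $(\cE(u,u)+\ip uu)^{1/2}$. The form $\cE$ is coercive on it, since $\|u\|_2\le\|u(\cdot+ny)-u\|_2\le n\|u(\cdot+y)-u\|_2$ when $n|y|>\diam D$. For bounded measurable $a,b,q$, the forms
\begin{align}
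&\cE(u,v)+\int_Dquv\,dx &&\text{on }\cF_D,\label{e:pot}\\
&\cE(u,v)+\int_D\big(a\nabla u\cdot\nabla v+(b\cdot\nabla u)v+quv\big)\,dx &&\text{on }H^1_0(D)\label{e:diff}
\end{align}
are therefore local interior operators whenever they are coercive.

\begin{remark}
Every regular symmetric Dirichlet form $(\cA,\cF)$ on $L^2(D,dx)$ with $\cA(u,u)\ge c\ip uu$, $c>0$, whose jumps within $D$ of length greater than $r$ are those of $X$, is an interior operator of range $r$. Indeed, (A1) follows from the Beurling--Deny formula, and (A2) from the density of the algebra $\cF\cap C_c(D)$ and the existence of cut-off functions in it \cite[Sections 1.4, 3.2, 4.5]{FOT}. For (A3), let $u=u_1+u_2$ and let a superscript $n$ denote truncation at $\pm n$. Multiplying $u^n$ by a cut-off function shows that $u_1^n\in\cF$. By (A1), $\cA(u_1^n,u_1^n)=\cA(u^n,u_1^n)+\ip{J_ru_2^n}{u_1^n}$. Hence $(u_1^n)$ is bounded in $\cF$, and $u_1\in\cF$.
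\end{remark}

The Green operator $G:L^2(D)\to\cF$ is defined by $\cA(Gf,v)=\ip fv$, $v\in\cF$. For $\phi\in C_c^\infty(\overline D^c)$ let $S\phi=\mathbf 1_D\,(\nu*\phi)$. The solution with exterior value $\phi$ is $u=\phi+GS\phi$. With $\mu(x)=\nu(D-x)$, its non-local normal derivative \eqref{e:N-intro} is $N\phi=\mu\phi-\nu*GS\phi$ on $\overline D^c$. Thus
\begin{equation}\label{e:N}
\ip{N\phi}{\chi}=\int\phi\chi\mu\,dx-\ip{GS\phi}{S\chi},\qquad \phi,\chi\in C_c^\infty(\overline D^c).
\end{equation}
The first term does not depend on the interior operator. For an open set $W\subset\overline D^c$ we say that $N_1=N_2$ \emph{on $W$} if $\ip{N_1\phi}\chi=\ip{N_2\phi}\chi$ for all $\phi,\chi\in C_c^\infty(W)$. When $W=\overline D^c$ we simply write $N_1=N_2$.

\section{Non-radiating functions}\label{s:nonrad}

In this section we measure how far $\cL$ spreads supports. For a compactly supported distribution $f\ne0$ let $h_f(\theta)=\max\{x\cdot\theta:x\in\supp f\}$, $\theta\in\R^d$. This function is convex and positively homogeneous, and it determines $\conv\supp f$. The Titchmarsh--Lions theorem \cite[Theorem 4.3.3]{Hor} states that for two such distributions $f*g\neq0$ and
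\begin{equation}\label{e:TL}
h_{f*g}=h_f+h_g .
\end{equation}

Let $\cV$ be the set of non-zero $v\in L^2(\R^d)$ such that both $v$ and $\cL v$ have compact support. If $\cV\ne\emptyset$, then by mollification it contains a smooth function.

\begin{lemma}\label{l:tau}
Suppose that $\cV\neq\emptyset$. There is a continuous function $\tau$ such that
$$
h_{\cL v}=h_v+\tau\qquad\text{for all }v\in\cV .
$$
If $\nu$ is rotation invariant, then $\tau(\theta)=c|\theta|$ for some $c\in\R$. If $\nu$ has bounded support, then $\tau(\theta)=\max\{y\cdot\theta:y\in\supp\nu\}$.
\end{lemma}
\begin{proof}
For $v\in\cV$ we have $\cL v\ne0$, because $\widehat v\neq0$ a.e. For $v,w\in\cV$ the Fourier transform gives $w*\cL v=v*\cL w$. By \eqref{e:TL}, $h_{\cL v}-h_v=h_{\cL w}-h_w$, and this defines $\tau$. If $\cL$ commutes with rotations, then $\tau$ is rotation invariant and positively homogeneous. If $\nu$ has bounded support, then $\cL$ is convolution with a distribution equal to $-\nu$ off the origin. Since $0\in\conv\supp\nu$, the last claim follows from \eqref{e:TL}.
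\end{proof}

So a non-radiating function exists if and only if $\cV\neq\emptyset$ and $\tau\le0$. Put
$$
\varrho=\sup\Big\{c\ge0:\ \int_{|y|>1}e^{c|y|}\,\nu(dy)<\infty\Big\}.
$$

\begin{lemma}\label{l:tails}
Suppose that $\cV\ne\emptyset$. Then $\Phi$ has a meromorphic extension to $\C^d$ and $\varrho>0$. If $\varrho=\infty$, then $\nu$ has bounded support.
\end{lemma}
\begin{proof}
For $w\in\cV$ the extension is $\widehat{\cL w}/\widehat w$. Choose a basis of $\R^d$ consisting of vectors $\theta$ with $\widehat w(\theta)\neq0$. For each of them
\begin{equation}\label{e:F}
F(t)=\widehat{\cL w}(t\theta)/\widehat w(t\theta)
\end{equation}
is meromorphic in $\C$ and equals $\Phi(t\theta)$ for real $t$. Hence the characteristic function $e^{-F}$ of $\theta\cdot X_1$ is analytic near $0$, which implies that $\theta\cdot X_1$ has an exponential moment \cite[Chapter 7]{Luk}. As $\theta$ runs through a basis, $|X_1|$ has one as well, and $\varrho>0$ by \cite[Theorem 25.3]{Sato}.

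If $\varrho=\infty$, then $F$ is entire. An entire quotient of two entire functions of exponential type is of exponential type \cite{Lev}. Thus $\int(\cosh(t\theta\cdot y)-1)\,\nu(dy)=-F(it)\le Ce^{Ct}$ for $t>0$, which forces $|\theta\cdot y|\le C$ for $\nu$-a.e.\ $y$.
\end{proof}

\begin{remark}\label{r:examples}
(i) If $w\in\cV$ is smooth and $D$ contains the supports of $w$ and $\cL w$, then $\cL w$ is orthogonal to every solution of $\cL u=0$ in $D$. So the Runge property fails on large sets whenever $\cV\neq\emptyset$.

(ii) Let $Y_s$ be the kernel of $(s-\Delta)^{-1}$, and let $w=(1-\Delta)g$ with $0\ne g\in C_c^\infty(\R^d)$. For $j=Y_1$ we have $\cL w=-\Delta g$, so $w$ is non-radiating. For $j=Y_1+\mathbf 1_{B_\epsilon}$ we still have $w\in\cV$, but now $\tau(\theta)=\epsilon|\theta|$ and there is no non-radiating function. Both kernels belong to the class considered in \cite{Von21}.
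\end{remark}

\section{Layer stripping}\label{s:layer}

In this section $(\cA_1,\cF_1)$ and $(\cA_2,\cF_2)$ are interior operators of range $r$, with Green operators $G_1$ and $G_2$. We first show that partial agreement of $G_1$ and $G_2$ produces a pair of harmonic extensions with a common normal derivative.

\begin{lemma}\label{l:trace}
Let $\cS$ be a linear subspace of $L^2(D)$ with orthogonal complement $\cZ$, and suppose that
\begin{equation}\label{e:agree}
\ip{G_1f}g=\ip{G_2f}g\qquad\text{for all }f,g\in\cS .
\end{equation}
There are bounded linear maps $T_i:\cF_1\to\cF_i$, $i=1,2$, such that
\begin{itemize}
\item[(i)] $T_iu-u\in\cZ$ for $u\in\cF_1$;
\item[(ii)] $\cA_1(T_1u,\psi)=\cA_2(T_2u,\psi)$ for $u\in\cF_1$ and $\psi\in\cF_1\cap\cF_2$;
\item[(iii)] $T_iG_1f=G_if$ for $f\in\cS$.
\end{itemize}
If $\cS$ is dense in $L^2(D)$, then the two interior operators coincide.
\end{lemma}
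\begin{proof}
Let $\mathcal H$ be the closure of $G_1\cS$ in $\cF_1$. By the Lax--Milgram theorem there is a unique $T_1u\in\mathcal H$ with $\cA_1(z,T_1u)=\cA_1(z,u)$ for all $z\in\mathcal H$. The map $T_1$ is bounded and is the identity on $\mathcal H$. Taking $z=G_1f$ with $f\in\cS$ gives $T_1u-u\in\cZ$.

For $f\in\cS$, \eqref{e:agree} gives $\cA_2(G_2f,G_2f)=\cA_1(G_1f,G_1f)$. By coercivity, $G_1f\mapsto G_2f$ is well defined and extends to a bounded map $T:\mathcal H\to\cF_2$. For $z\in G_1\cS$ and $\psi\in\cF_1\cap\cF_2$ we have $Tz-z\in\cZ$ and $\cA_1(z,\psi)=\cA_2(Tz,\psi)$. Both statements extend to $z\in\mathcal H$ by continuity. Put $T_2=TT_1$.

If $\cZ=\{0\}$, then $T_iu=u$. Hence $\cF_1\subset\cF_2$, and $\cF_1=\cF_2$ by symmetry. Now (ii) gives $\cA_1=\cA_2$.
\end{proof}

Fix an open set $\Omega\supset D$, and let $W=\Omega\setminus\overline D$ be the set on which we measure. For an open $U\subset\R^d$ put
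$$
\cS_U=S\big(C_c^\infty(W)\big)+L^2(U\cap D),\qquad U_r=\{x:\dist(x,U^c)>r\}.
$$
We say that the operators \emph{agree on $U$} if \eqref{e:agree} holds for $\cS=\cS_U$. If $U\cap D=\emptyset$, then by \eqref{e:N} this means that $N_1=N_2$ on $W$. If $U\supset D$, then by Lemma \ref{l:trace} it means that the operators coincide.

The next proposition is the main step. Its hypothesis (P) involves only $\nu$ and the geometry, and not the unknown operators.

\begin{proposition}\label{p:strip}
Let $U\subset U'$ be open sets and $\epsilon>0$. Assume that
\begin{itemize}
\item[(P)] if $y\in\R^d$, $v\in L^2(D)$ vanishes on $U$, and $J_rv=0$ a.e.\ on $(\Omega\cap U_r)\setminus\overline B(y,r+\epsilon)$, then $v$ vanishes on $U'$.
\end{itemize}
If the operators agree on $U$, then they agree on $U'$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{l:trace} with $\cS=\cS_U$. A function $v\in\cZ$ vanishes on $U$ and satisfies $\nu*v=0$ on $W$. By \eqref{e:far},
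\begin{equation}\label{e:Z}
J_rv=0\quad\text{a.e.\ on }W\cap U_r,\qquad v\in\cZ .
\end{equation}

\emph{Step 1.} Let $u_i\in\cF_i$, $i=1,2$, be supported in $U^c\cup\overline B(y,\epsilon)$ for some $y$. Suppose that $u_1-u_2\in\cZ$ and that $\cA_1(u_1,\psi)=\cA_2(u_2,\psi)$ for all $\psi\in\cF_1\cap\cF_2$. We claim that $u_1=u_2$ on $U'$.

Let $O=(D\cap U_r)\setminus\overline B(y,r+\epsilon)$, and let $\psi\in\cF_1$ have compact support in $O$. The function $T_2\psi-\psi$ vanishes on $U$, so its support is at distance greater than $r$ from $\supp\psi$. Since $T_2\psi\in\cF_2$, (A3) gives $\psi\in\cF_2$. The supports of $u_1$ and $u_2$ are also at distance greater than $r$ from $\supp\psi$. Hence, by (A1),
$$
-\ip{J_ru_1}\psi=\cA_1(u_1,\psi)=\cA_2(u_2,\psi)=-\ip{J_ru_2}\psi .
$$
By (A2), $J_r(u_1-u_2)=0$ a.e.\ on $O$. Together with \eqref{e:Z} and $|\partial D|=0$, this shows that (P) applies to $u_1-u_2$. The claim follows.

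\emph{Step 2.} If $u\in\cF_1$ is supported in a ball $\overline B(y,\epsilon)$, then $u_i=T_iu$ satisfy the assumptions of Step 1, by Lemma \ref{l:trace}(i) and (ii). By (A2) and the continuity of $T_i$,
\begin{equation}\label{e:T}
T_1u=T_2u\quad\text{on }U'\qquad\text{for every }u\in\cF_1 .
\end{equation}
In particular, $G_1g=G_2g$ on $U'$ for $g\in\cS_U$, by Lemma \ref{l:trace}(iii). The transposed forms also agree on $U$, and their Green operators are the adjoints $G_i^*$. So $G_1^*g=G_2^*g$ on $U'$ for $g\in\cS_U$ as well.

\emph{Step 3.} Let $f\in L^2(U'\cap D)$. The last statement says that $G_1f-G_2f\in\cZ$. Put
$$
u_i=G_if-T_iG_1f\in\cF_i .
$$
By Lemma \ref{l:trace}(i), both $u_1$ and $u_2$ belong to $\cZ$, so they vanish on $U$. For $\psi\in\cF_1\cap\cF_2$ the quantity $\cA_i(u_i,\psi)=\ip f\psi-\cA_i(T_iG_1f,\psi)$ does not depend on $i$, by Lemma \ref{l:trace}(ii). Step 1 gives $u_1=u_2$ on $U'$, and then \eqref{e:T} gives $G_1f=G_2f$ on $U'$. Since $\cS_{U'}=\cS_U+L^2(U'\cap D)$, this and Step 2 prove \eqref{e:agree} for $\cS_{U'}$.
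\end{proof}

\section{The criterion for uniqueness}\label{s:main}

In this section the measurements are made on all of $\overline D^c$, that is, $\Omega=\R^d$. We prove a uniqueness result and a non-uniqueness result for symmetric $\nu$, and then check that they are complementary in the isotropic case.

\begin{proposition}\label{p:unique}
\begin{itemize}
\item[(i)] If $\cV=\emptyset$, then any two interior operators with $N_1=N_2$ coincide.
\item[(ii)] Suppose that $\cV\neq\emptyset$, and that for some unit vector $\omega$ with $\tau(\omega)>0$ the function $\tau$ is not concave on any ball centred at $\omega$. Then there is $r=r(\nu,D)>0$ such that any two interior operators of range $r$ with $N_1=N_2$ coincide.
\end{itemize}
\end{proposition}
\begin{proof}
(i) If $v\in L^2(D)$ is orthogonal to $\cS=S(C_c^\infty(\overline D^c))$, then $\cL v=0$ outside $\overline D$, so $v=0$. Thus $\cS$ is dense and Lemma \ref{l:trace} applies.

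(ii) Fix $R$ with $\overline D\subset B_R$ and put $\beta=\tau(\omega)/8$. Choose $\kappa\in(0,1)$ such that $R\kappa\le\beta$ and $\tau\ge7\beta$ on $B(\omega,\kappa)$. Since $\tau$ is continuous and not concave on this ball, there are $\theta_\pm\in B(\omega,\kappa)$, with midpoint $\theta_0$, such that
$$
\gamma:=\tau(\theta_+)+\tau(\theta_-)-2\tau(\theta_0)>0 .
$$
Let $0<r<\min(\beta,\gamma/16)$. Put $C_t=\{x\in\overline B_R:x\cdot\omega\le t\}$ and $U^t=\R^d\setminus C_t$. The operators agree on $U^R$, and $U^t\supset D$ for $t\le-R$. By Proposition \ref{p:strip} it is enough to verify (P) for $U=U^t$, $U'=U^{t-\beta}$ and $\epsilon=r$, where $|t|\le R$.

Let $y$ and $v$ be as in (P), and suppose that $v$ does not vanish on $U'$. Then $h_v(\omega)>t-\beta$. Since $\supp v\subset C_t$, \eqref{e:far} shows that
$$
\supp\cL v\subset(C_t+\overline B_r)\cup\overline B(y,2r).
$$
In particular $v\in\cV$. Let $\theta\in B(\omega,\kappa)$, so that $|\theta|<2$. By Lemma \ref{l:tau},
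$$
h_{\cL v}(\theta)=h_v(\theta)+\tau(\theta)>(t-\beta-R\kappa)+7\beta\ge t+5\beta .
$$
On the other hand, $x\cdot\theta\le t+R\kappa+2r\le t+3\beta$ for $x\in C_t+\overline B_r$. So the maximum which defines $h_{\cL v}(\theta)$ is attained in $\overline B(y,2r)$, and
$$
|h_v(\theta)+\tau(\theta)-y\cdot\theta|\le4r,\qquad\theta\in B(\omega,\kappa).
$$
Take the second difference at $\theta_-,\theta_0,\theta_+$. It is non-negative for the convex function $h_v$ and zero for $y\cdot\theta$. Hence $\gamma\le16r$, a contradiction.
\end{proof}

\begin{proposition}\label{p:nonunique}
If there is a non-radiating function, then on a suitable ball $D$ there are pairwise different symmetric local interior operators $\cA_t$, $t>0$, with the same Dirichlet-to-Neumann operator.
\end{proposition}
\begin{proof}
Let $w_0$ be non-radiating, and let $E=\{w_0\neq0\}$, $K=\conv E$ and $C=(d+1)K$. These sets are open. By Carath\'eodory's theorem each point of $K$ is a convex combination of $d+1$ points of $E$, and one of the weights is at least $1/(d+1)$. Hence $C=E+dK$, where $dK$ is the dilate of $K$ by the factor $d$. Choose $x_1,x_2,\dots\in dK$ with $C=\bigcup_k(E+x_k)$, and put
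$$
w=\sum_kc_k\,w_0(\cdot-x_k),
$$
where the $c_k$ are independent and uniformly distributed on $(0,2^{-k})$. Then $w$ is smooth, and by \eqref{e:nonrad} both $w$ and $\cL w$ are supported in $\overline C$. For each $x\in C$ we have $w(x)\neq0$ almost surely. By Fubini's theorem we can fix the $c_k$ so that $w\ne0$ a.e.\ in $C$.

Let $D$ be a ball containing $\overline C$, let $n>d/2$ be an integer, and fix $x_0\in C$. Put
$$
\cF=\{u=w\varphi+g:\ \varphi\in H^n(C),\ g\in H^1_0(D\setminus\overline C)\},\qquad\|u\|_\cF^2=\|\varphi\|^2_{H^n}+\|g\|_{H^1}^2 .
$$
The pair $(\varphi,g)$ is determined by $u$, and $\cF$ is continuously embedded in $H^1(\R^d)$. The space $\cF$ is stable under multiplication by smooth functions. For open $O\subset D$ it contains $wC_c^\infty(O\cap C)+C_c^\infty(O\setminus\overline C)$, which is dense in $L^2(O)$. So (A2) and (A3) hold. For $u=w\varphi+g$ and $u'=w\varphi'+g'$ define
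\begin{align*}
\mathcal B(u,u')&=\cE(u,u')-\int_Cw\,(\cL w)\,\varphi\varphi'\,dx,\\
\mathcal P(u,u')&=\sum_{1\le|\alpha|\le n}\int_C\partial^\alpha\varphi\,\partial^\alpha\varphi'\,dx+(g,g')_{H^1},\\
\cA_t(u,u')&=\mathcal B(u,u')+M\mathcal P(u,u')+t\,\varphi(x_0)\varphi'(x_0),
\end{align*}
where $M$ is a constant. These forms are bounded and symmetric. All terms except $\cE$ vanish when $u$ and $u'$ have disjoint supports, so $\cA_t$ satisfies (A1) for every $r>0$.

Since $\cL w=0$ outside $\overline C$, we have $\mathcal B(w,\cdot)=0$. Let $\bar\varphi$ be the mean of $\varphi$ over the convex set $C$. By the Poincar\'e inequality,
$$
\mathcal B(u,u)=\mathcal B(u-\bar\varphi w,u-\bar\varphi w)\ge-c_1\|\varphi-\bar\varphi\|^2_{L^2(C)}\ge-c_2\mathcal P(u,u).
$$
Take $M=c_2+1$. Then $\cA_t(u,u)\ge\mathcal P(u,u)+t\varphi(x_0)^2$. By the Poincar\'e and Sobolev inequalities, $\cA_t$ is coercive for every $t>0$.

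Let $\phi\in C_c^\infty(\overline D^c)$ and write $G_tS\phi=w\varphi+g$. Testing with $w$ gives
$$
t\varphi(x_0)=\cA_t(G_tS\phi,w)=\ip{S\phi}w=-\ip\phi{\cL w}=0 .
$$
So the only term of $\cA_t$ which depends on $t$ vanishes on $G_tS\phi$. Hence $G_tS\phi$ is the same for all $t>0$, and so is $N_t$. The forms are different because $\cA_t(w,w)=t$.
\end{proof}

\begin{theorem}\label{t:main}
Let $\nu\ne0$ be a rotation invariant L\'evy measure on $\R^d$, $d\ge2$. The following are equivalent.
\begin{itemize}
\item[(a)] There is no non-radiating function.
\item[(b)] For every $D$ there is $r>0$ such that any two interior operators of range $r$ with $N_1=N_2$ coincide.
\item[(c)] For every $D$, any two local interior operators with $N_1=N_2$ coincide.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (a). By Lemma \ref{l:tau}, either $\cV=\emptyset$, or $\tau(\theta)=c|\theta|$ with $c>0$. Since $d\ge2$, this function is not concave on any ball. In both cases Proposition \ref{p:unique} gives (b). Clearly (b) implies (c). Finally, (c) implies (a) by Proposition \ref{p:nonunique}.
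\end{proof}

\begin{theorem}\label{t:general}
Let $\nu$ be a symmetric L\'evy measure on $\R^d$, $d\ge2$, which is not concentrated on a line through the origin. Suppose that $\varrho=0$, or that $\varrho=\infty$, or that $\Phi$ has no meromorphic extension to $\C^d$. Then (b) and (c) of Theorem \ref{t:main} hold. If in addition $\nu$ has unbounded support, no restriction on the range is needed.
\end{theorem}
\begin{proof}
If $\cV=\emptyset$, use Proposition \ref{p:unique}(i). Otherwise $\nu$ has bounded support by Lemma \ref{l:tails}, and $\tau(\theta)=\max\{y\cdot\theta:y\in\supp\nu\}$ is convex, non-negative and not identically zero. The set $\{\tau>0\}$ is the complement of a subspace of codimension at least two, so it is connected and dense. If $\tau$ were concave near each of its points, it would be locally affine there, and hence affine on $\R^d$. This is impossible because $\tau\geq0=\tau(0)$. By homogeneity, Proposition \ref{p:unique}(ii) applies.
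\end{proof}

\begin{corollary}\label{c:coeff}
Let $\nu$ satisfy condition (a) of Theorem \ref{t:main} and be rotation invariant, or let it satisfy the assumptions of Theorem \ref{t:general}. Among coercive forms \eqref{e:pot}, $N$ determines $q$. Among coercive forms \eqref{e:diff} with $a$ symmetric, $N$ determines $a$, $b$ and $q$.
\end{corollary}
\begin{proof}
Two such forms with the same $N$ coincide. So the differences of their coefficients, again denoted by $a,b,q$, satisfy
$$
\int_D\big(a\nabla u\cdot\nabla v+(b\cdot\nabla u)v+quv\big)\,dx=0,\qquad u,v\in C_c^\infty(D).
$$
Taking $u=1$ near $\supp v$ gives $q=0$. Extend the identity bilinearly to complex functions, take $u=\chi e^{i\lambda\theta\cdot x}$ and $v=\bar u$, and let $\lambda\to\infty$. This gives $\int\chi^2\,a\theta\cdot\theta\,dx=0$ for all $\chi\in C_c^\infty(D)$ and $\theta\in\R^d$, so $a=0$. Taking $u=x_k$ near $\supp v$ then gives $b=0$.
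\end{proof}

\begin{remark}
The assumption about lines cannot be dropped. Let $\nu$ consist of unit masses at $\pm e_1$, and let $D=(0,4)\times(0,1)^{d-1}$. In \eqref{e:pot} let $q$ equal a constant $q_k>0$ on the $k$-th unit cube. Then $N$ depends only on the entries $(1,1)$, $(1,4)$ and $(4,4)$ of the inverse of a symmetric $4\times4$ matrix. A continuous map from $(0,\infty)^4$ to $\R^3$ is not injective, so $N$ does not determine $q$.
\end{remark}

\section{Bounded jumps and partial data}\label{s:bounded}

In this section $\nu$ is rotation invariant and
$$
\delta=\max\{|y|:y\in\supp\nu\}<\infty .
$$
We obtain a range which does not depend on $D$, and we allow $W$ to be small. In place of \eqref{e:TL} we use the following local support theorem. It goes back to John \cite{John} for spherical means and to Volchkov \cite{Vol} in general, and is proved in the appendix.

\begin{lemma}\label{l:roll}
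Let $0<r<\delta$, let $O$ be a connected open set, and let $v\in L^2(\R^d)$ have compact support. Suppose that $J_rv=0$ a.e.\ on $O$, and that $v$ vanishes in a neighbourhood of $\overline B(x_0,\delta)$ for some $x_0\in O$. Then $v$ vanishes on $O+B_\delta$.
\end{lemma}

\begin{theorem}\label{t:tube}
Let $\Omega\supset D$ be open and $W=\Omega\setminus\overline D$.
\begin{itemize}
\item[(i)] Let $0<r\le\delta/2$. Suppose that there is a connected set $\Gamma$ such that $\Gamma+B_{2r}\subset\Omega$, $D\subset\Gamma+B_\delta$, and $\dist(p_0,D)\ge\delta+2r$ for some $p_0\in\Gamma$. Then any two interior operators of range $r$ with $N_1=N_2$ on $W$ coincide. In particular, $N$ determines every interior operator of range $\delta/2$.
\item[(ii)] Suppose that $\Omega$ is connected and contains a point at distance greater than $\delta$ from $D$. Then any two local interior operators with $N_1=N_2$ on $W$ coincide.
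\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $p\in\Gamma$ and let $U$ be an open set containing $B(p,\delta+1.1r)$. We verify (P) for $U'=U\cup B(p,\delta+1.2r)$ and $\epsilon=0.05r$. Let $y$ and $v$ be as in (P), and put
$$
O=B(p,2r)\setminus\overline B(y,1.05r).
$$
This set is connected because $d\ge2$. Since $\delta\ge2r$, we have $B(p,2r)\subset\Omega\cap U_r$, so $J_rv=0$ a.e.\ on $O$. The set $O$ contains a point $x_0\in B(p,1.1r)$, and then $\overline B(x_0,\delta)\subset U$. By Lemma \ref{l:roll}, $v$ vanishes on $O+B_\delta$.

Now let $z=p+\ell e$, where $|e|=1$ and $\delta+1.1r\le\ell<\delta+1.2r$. Take a unit vector $e'\perp e$ and put $x_\pm=p+1.6re\pm1.1re'$. Then $|x_\pm-p|^2=3.77r^2<4r^2$ and $|x_+-x_-|=2.2r$, so at least one of $x_\pm$ lies in $O$. Moreover, since $\delta\ge2r$,
$$
|z-x_\pm|^2\le(\delta-0.4r)^2+1.21r^2=\delta^2-0.8\delta r+1.37r^2<\delta^2 .
$$
Hence $z\in O+B_\delta$. This proves (P).

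By compactness, finitely many balls of radius $\delta+r$ with centres in $\Gamma$ cover $\overline D$. Since $\Gamma$ is connected, there is a finite sequence $p_0,p_1,\dots,p_n$ in $\Gamma$ which includes these centres and satisfies $|p_{k+1}-p_k|<0.1r$. Put $U^0=\overline D^c$ and $U^{k+1}=U^k\cup B(p_k,\delta+1.2r)$. Then $U^k\supset B(p_k,\delta+1.1r)$ for $0\le k\le n$. The operators agree on $U^0$, so by Proposition \ref{p:strip} they agree on $U^{n+1}\supset D$. For the last assertion take $\Omega=\Gamma=\R^d$.

(ii) Cover $D$ by finitely many balls of radius $\delta$ with centres in $D$, and join the centres to the given point by paths in $\Omega$. The union $\Gamma$ of these paths is compact and connected, so it satisfies the assumptions of (i) for all small $r$.
\end{proof}

\begin{remark}
(i) If $D$ is connected, $\Omega$ in (ii) can be the union of $D$ and an arbitrarily thin tube which starts in $D$ and ends farther than $\delta$ from $D$. The conclusions of Corollary \ref{c:coeff} then hold with measurements in this tube only.

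(ii) The range $\delta/2$ cannot be replaced by $\delta$. Since $J_\delta=0$, the form $\int_Dquv\,dx$ on $L^2(D)$, with bounded $q\ge1$, has range $\delta$. Its operator $N$ does not depend on the values of $q$ at distance greater than $\delta$ from $D^c$. We do not know the optimal range.
\end{remark}

\section{Subordinate Brownian motions}\label{s:sbm}

In this section we make the criterion explicit for the exponents
\begin{equation}\label{e:cbf}
\Phi(\xi)=\int_{(0,\infty)}\frac{|\xi|^2}{|\xi|^2+s}\,m(ds),\qquad 0<\int_{(0,\infty)}\frac{m(ds)}{1+s}<\infty .
\end{equation}
These are the complete Bernstein functions of $|\xi|^2$ with no constant or linear term. The L\'evy density $j=\int sY_s\,m(ds)$ is strictly positive and radially decreasing. It is real analytic off the origin, being a Laplace transform in the variable $|x|^2$. Call $m$ \emph{sparse} if it is purely atomic and its atoms $s_k$ satisfy
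$$
\sum_ks_k^{-1/2}<\infty .
$$

\begin{theorem}\label{t:sbm}
Let $\Phi$ be given by \eqref{e:cbf}.
\begin{itemize}
\item[(i)] Suppose that $m$ is not sparse. Let $W_1,W_2$ be non-empty open subsets of the unbounded component of $\overline D^c$. If two interior operators, of any range, satisfy $\ip{N_1\phi}\chi=\ip{N_2\phi}\chi$ for all $\phi\in C_c^\infty(W_1)$ and $\chi\in C_c^\infty(W_2)$, then they coincide.
\item[(ii)] Suppose that $m$ is sparse. Every ball $B\subset D$ contains the support of a non-radiating function $w$. With $f=\cL w$ and $|t|$ small, the symmetric jump kernels
$$
k_t(x,y)=j(x-y)-tf(x)f(y)
$$
are pairwise different, are comparable to $j(x-y)$, and have the same Dirichlet-to-Neumann operator.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We first show that $\cV=\emptyset$. Suppose that $w\in\cV$. Choose a unit vector $\theta$ such that $t\mapsto\widehat w(t\theta)$ is not identically zero, and define $F$ by \eqref{e:F}. Since $F$ is even, $F(\sqrt z)/z$ is meromorphic in $\C$. It is real on the real axis and equals $\int(z+s)^{-1}m(ds)$ off $(-\infty,0]$. By the Stieltjes inversion formula, $m$ is purely atomic, and each atom $s_k$ gives a pole of $F$ at $i\sqrt{s_k}$. These points are therefore zeros of $t\mapsto\widehat w(t\theta)$. This entire function is of exponential type and bounded on the real axis. Its zeros have no finite accumulation point and satisfy the Blaschke condition \cite{Lev}, which gives $\sum_k\sqrt{s_k}/(1+s_k)<\infty$. So $m$ is sparse, a contradiction.

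Let $v\in L^2(D)$ be orthogonal to $S(C_c^\infty(W_i))$. Then $j*v$ vanishes on $W_i$, and by analyticity on the unbounded component of $\overline D^c$. So $\cL v$ has compact support, and $v=0$. Thus both spaces $S(C_c^\infty(W_i))$ are dense. By \eqref{e:N}, $G_1=G_2$, and Lemma \ref{l:trace} applies.

(ii) Let $g\in C_c^\infty(\R^d)$ be an even probability density. Near the origin $|\widehat g(\xi)|\le1-c|\xi|^2$ for some $c>0$. Elsewhere $|\widehat g|<1$, and $\widehat g$ decays rapidly. After a dilation we may therefore assume that $(1+|\xi|^2)|\widehat g(\xi)|\le1$. Let $\supp g\subset B_{R}$. Take $\chi\in C_c^\infty(B)$ with $\int\chi\,dx=1$, and define $w$ by
$$
\widehat w(\xi)=\widehat\chi(\xi)\prod_{k\le n}\Big(1+\frac{|\xi|^2}{s_k}\Big)\prod_{k>n}\Big(1+\frac{|\xi|^2}{s_k}\Big)\,\widehat g\Big(\frac{\xi}{\sqrt{s_k}}\Big).
$$
The factors of the last product have modulus at most one and equal $1+O(|\xi|^2/s_k)$. So the product converges, $\widehat w$ decays rapidly, and $\widehat w(0)=1$. The partial products are Fourier transforms of functions supported in
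$$
K=\supp\chi+\overline B_\eta,\qquad\eta=R\sum_{k>n}s_k^{-1/2}.
$$
Choose $n$ so large that $K\subset B$. Then $w\in C_c^\infty(B)$. The same argument with one factor $1+|\xi|^2/s_k$ deleted shows that $w_k=(s_k-\Delta)^{-1}w$ has compact support. By \eqref{e:TL}, $w_k$ and $w=(s_k-\Delta)w_k$ have supports with the same convex hull. Hence
$$
f=\cL w=-\sum_km(\{s_k\})\,\Delta w_k
$$
is supported in $\conv\supp w$, and $w$ is non-radiating. Moreover $f$ is smooth, $f\ne0$ and $\int f\,dx=0$.

Since $j(x-y)$ is bounded below on $B\times B$, the kernel $k_t$ is comparable to it for small $|t|$. Because $\int f\,dx=0$, the Dirichlet form of $k_t$ on $\cF_D$ is $\cE(u,v)+t\ip fu\ip fv$. This is an interior operator of range $\diam B$. For $u=G_0S\phi$ we have
$$
\ip fu=\cE(u,w)=\ip{S\phi}w=-\ip\phi f=0 .
$$
Hence $G_tS\phi=G_0S\phi$ for all $\phi\in C_c^\infty(\overline D^c)$, and $N_t=N_0$.
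\end{proof}

\begin{remark}
Stable and relativistic stable processes fall under (i). So does the meromorphic exponent $|\xi|\tanh|\xi|$, for which $s_k=\pi^2(k-\frac12)^2$. For $0<\alpha<2$ the exponent $\sum_{k\ge1}2^{k\alpha}|\xi|^2/(|\xi|^2+4^k)$ falls under (ii), although it is comparable to the relativistic exponent $(1+|\xi|^2)^{\alpha/2}-1$. So uniqueness cannot be read off from two-sided estimates of $\Phi$.
\end{remark}

\section{Appendix: Proof of the local support theorem}

In this appendix we prove Lemma \ref{l:roll}. Let $\sigma$ be the restriction of $\nu$ to $\{|y|>r\}$, so that $J_rv=\sigma*v$. We claim that
\begin{equation}\label{e:claim}
\text{if $v=0$ near $\overline B_\delta$ and $\sigma*v=0$ on $B_s$, then $v=0$ on $B_{\delta+s}$.}
\end{equation}
Granting this, consider the set of $x\in O$ such that $v$ vanishes near $\overline B(x,\delta)$. It is open and non-empty. By \eqref{e:claim}, together with a point $x$ it contains every ball $B(x,s)\subset O$. So it is closed in $O$ and equals $O$, which proves the lemma.

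To prove \eqref{e:claim} we may mollify $v$, at the cost of an arbitrarily small decrease of $s$. So let $v\in C_c^\infty(\R^d)$, and put
$$
g(t)=(2\pi)^{-d}\int\cos(t|\xi|)\,\widehat v(\xi)\,d\xi .
$$
This even function is the value at the origin, at time $t$, of the solution of the wave equation with Cauchy data $(v,0)$. Let $\sigma_1$ be the image of $\sigma$ under $y\mapsto y_1$. It is symmetric, $\conv\supp\sigma_1=[-\delta,\delta]$, and $\widehat\sigma(\xi)=\int\cos(t|\xi|)\,\sigma_1(dt)$. Hence $\sigma_1*g$ is related to $\sigma*v$ as $g$ is to $v$. By finite speed of propagation, $g=0$ on $[-\delta,\delta]$ and $\sigma_1*g=0$ on $(-s,s)$.

Let $g^+=g\mathbf 1_{[0,\delta+s]}$. Then $\sigma_1*g^+$ vanishes on $(-\infty,0)$ and equals $\sigma_1*g=0$ on $[0,s)$. If $g^+\ne0$, then \eqref{e:TL} in dimension one gives $\min\supp g^+-\delta\ge s$, which is impossible. So $g=0$ on $[-\delta-s,\delta+s]$.

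The mean of $e^{i\rho\theta\cdot\xi}$ over the unit sphere equals the mean of $\cos(\rho\theta_1|\xi|)$. Therefore the mean of $v$ over $\partial B_\rho$ equals the mean of $g(\rho\theta_1)$, and it vanishes for $\rho<\delta+s$. The same argument applies to every derivative of $v$.

Let $\mathcal M$ be the space of smooth functions whose derivatives of all orders $\geq0$ have mean zero over $\partial B_\rho$ for all $\rho<\delta+s$. We have shown that $v\in\mathcal M$. If $u\in\mathcal M$, then by the divergence theorem
$$
\int_{\partial B_\rho}x_ku=\rho\int_{B_\rho}\partial_ku=0,\qquad\rho<\delta+s .
$$
Applying this to the derivatives of $u$ and using the Leibniz rule, we get $x_ku\in\mathcal M$. Hence $v$ is orthogonal to all polynomials on each of these spheres, and $v=0$ on $B_{\delta+s}$. \qed

\end{document}
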